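# Bose-Einstein Correlations Determine the Geometry of Expanding Thermal Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two- and three-particle Bose-Einstein correlations determine the complete emission function of a finite, expanding, locally thermalized source, up to a translation and at most one discrete alternative. The temperature, flow and emission rate are free functions of space and time. The result holds for exact data in the Boltzmann and on-shell approximations. Spectra and two-particle correlations alone are shown to be insufficient.

## 1. Introduction

The radius parameters of a Bose-Einstein correlation function (BECF) describe only a part of an expanding system. Csörgő and Lörstad expressed them through thermal and geometrical scales, and argued that the geometrical sizes can be recovered with the help of the invariant momentum distribution (IMD) [1,2]. Their calculation is a saddle-point evaluation of a cylindrically symmetric model with a few parameters. Later versions relax the symmetry but still prescribe the profiles [3].

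Is it the data or the chosen profiles that fix the geometry?

Two obstructions are known. First, the mass-shell constraint leaves only three independent components of the relative momentum, so the Fourier transform of the emission function cannot be inverted [4]. Second, Bialas and Zalewski showed that an arbitrary momentum-dependent phase drops out of all multiparticle spectra, although it can change the inferred size without bound [5]. Imaging methods, from ref. [6] to the recent ref. [7], recover a distribution of pair separations and remove neither obstruction.

We show that both obstructions disappear, apart from a translation and a two-fold choice, for finite thermal sources that satisfy an expansion inequality. No profile, symmetry or Gaussian approximation is assumed. We know of no earlier uniqueness theorem of this kind.

Mathematically, the problem is a nonlinear ray transform whose weight is itself unknown. Even a known smooth weight can destroy injectivity in the plane [8]. We borrow the use of complex momenta from inverse boundary problems [9], and the Schrödinger form of the mass-shell relations from light-front kinematics [10].

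## 2. Wigner Functions, Cumulants and the Halo

Consider chaotic emission of bosons of mass $m>0$, without final state interactions. The metric is $(+,-,-,-)$. The exchange amplitude of the core is

$$
\rho(p_1,p_2)=\tilde S(q,K)=\int d^4x\,S(x,K)\,e^{iq\cdot x},\qquad q=p_1-p_2,\quad K=\frac{m\,(p_1+p_2)}{\sqrt{(p_1+p_2)^2}} . \tag{1}
$$

This is a covariant form of the usual on-shell approximation [4]. Refs. [1,2] use $K=(p_1+p_2)/2$, which differs at relative order $q^2/m^2$. Since $p_{1,2}=\sqrt{1-q^2/4m^2}\,K\pm q/2$, pairs correspond one-to-one to the real solutions, with $K^0>0$, of

$$
K^2=m^2,\qquad q\cdot K=0 . \tag{2}
$$

With $\rho_{ij}=\rho(p_i,p_j)$, the unnormalized two- and three-particle cumulants are [11]

$$
c_2=|\rho_{12}|^2,\qquad c_3=2\,{\rm Re}\,(\rho_{12}\rho_{23}\rho_{31}). \tag{3}
$$

In the core/halo picture [12], long-lived resonances contribute to the IMD but not to eq. (3) at resolved relative momenta. We need the cumulants only on some open sets of pairs and triplets. These sets may avoid small $q$, so no model of the halo is required.

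## 3. Source Classes and General Results

By a *thermal source* we mean

$$
S(x,K)=\alpha(x)\,K\cdot N(x)\,\exp[-K\cdot\beta(x)],\qquad \beta^\mu=u^\mu/T . \tag{4}
$$

The function $\alpha\ge0$ is the product of emission rate and fugacity. It is smooth, compactly supported and not identically zero. The freeze-out direction $N$ is a future timelike unit vector, and $N$ and $\beta$ are smooth. Two sources *coincide* if they have the same $\alpha$, and the same $N$ and $\beta$ on $\Omega=\{\alpha>0\}$.

Expansion is measured by the quadratic form

$$
\sigma(v)=v^\mu v^\nu\,\partial_\mu\beta_\nu . \tag{5}
$$

Let $\ell_\pm=(1,0,0,\pm1)$ and $e_x=(0,1,0,0)$. We use two classes of sources, both invariant under translations.

**Class L (longitudinal expansion).** $N$ has no transverse components. Moreover, $\sigma(\ell_\pm)<0$ on a neighbourhood of ${\rm supp}\,\alpha$ that meets each line parallel to $\ell_\pm$ in an interval. The transverse components of $\beta$ are unrestricted.

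**Class G (general freeze-out direction).** $N$ is unrestricted and $\Omega$ is connected. The form $\sigma$ is negative definite on the plane ${\rm span}(\ell_+,e_x)$ throughout the convex hull of ${\rm supp}\,\alpha$. Such a source has an *analytic edge* if $\beta$ and $N$ are real-analytic near the boundary of ${\rm supp}\,\alpha$.

Class L involves six free functions of four variables. It contains the heavy ion model of ref. [1] once its tails are cut off (Section 8). Throughout, a prime labels a second source.

**Result 1.** *Let two thermal sources have the same $\rho$ on a non-empty open set of pairs. They coincide in each of the following cases:*

*(a) both are in class L;*

*(b) both are in class G and have analytic edges;*

*(c) both are in class G, and $\beta=\beta'$ at one point of $\Omega\cap\Omega'$.*

**Result 2.** *Let two thermal sources have the same $c_2$ and $c_3$ on non-empty open sets of pairs and triplets. Then there is a constant four-vector $x_0$ such that either $\rho'=e^{iq\cdot x_0}\rho$ or $\rho'=e^{iq\cdot x_0}\rho^*$ identically.*

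Among any three sources with the same cumulants, two must be related by the first alternative of Result 2. By Result 1, in cases (a) and (b), these two are translates of each other. This gives the main statement.

**Result 3.** *Up to translations, at most two sources of class L have given $c_2$ and $c_3$. The same holds for sources of class G with analytic edges.*

We use two theorems on operators $P$ with constant coefficients [13, Theorems 7.3.2 and 8.6.5].

- *Division (Malgrange).* Let $F$ be a compactly supported distribution whose Fourier-Laplace transform, divided by the symbol of $P$, is entire. Then $F=Pw$, with $w$ supported in the convex hull of ${\rm supp}\,F$.
- *Unique continuation (Holmgren).* Let $Pw=0$ near a point of ${\rm supp}\,w$. If a smooth real function $\psi$ has a local maximum on ${\rm supp}\,w$ at that point, then the principal symbol of $P$ vanishes on $d\psi$ there.

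## 4. The Mass-Shell Constraint on the Light Front

The complex solutions of eq. (2) form a vector bundle over a connected quadric, and hence a connected complex manifold. Near a physical point, $({\bf q},{\bf K})$ are holomorphic coordinates, and the physical points are their real values. For the source (4), $\tilde S$ is entire. Under the assumption of Result 1, therefore, $\tilde S=\tilde S'$ for all complex solutions of eq. (2).

Choose a future null vector $\ell$ and a vector $e$ with $e^2=-1$ and $e\cdot\ell=0$. Use linear coordinates in which $\partial_s=\ell\cdot\partial$ and $\partial_r=e\cdot\partial$. The subscripts $s$, $r$ and $\zeta$ will denote derivatives. Put

$$
A=\alpha\,\ell\cdot N,\qquad \kappa=\frac{e\cdot N}{\ell\cdot N},\qquad B=\ell\cdot\beta,\qquad D=e\cdot\beta . \tag{6}
$$

We take $\ell=\ell_\pm$ in class L, and $\ell$ close to $\ell_+$ in class G. Then $B_s=\sigma(\ell)<0$ on a neighbourhood of ${\rm supp}\,\alpha$ that meets the $s$-lines in intervals.

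We may assume $B_s<0$ everywhere, by modifying $B$ away from ${\rm supp}\,\alpha$ as follows. Near an $s$-line that meets the support, replace $B_s$ by $jB_s-(1-j)$. Here $0\le j(s)\le1$ is supported in the interval and equals one on a segment enclosing the support. Then integrate from a point of that segment. Near other lines take $B=-s$. A partition of unity in the labels of the lines joins these functions and preserves the sign of $B_s$.

For every $\lambda$, the momentum $K=i(\lambda\ell+me)$ is on shell. Introduce a fifth variable $\zeta$ and a distribution carried by the graph $\zeta=B(x)$,

$$
\nu=A\,e^{-imD}\,(\partial_\zeta+im\kappa)\,\delta(\zeta-B),\qquad\text{so that}\qquad
\tilde S(q,K)=\langle\nu,e^{i(q\cdot x-\lambda\zeta)}\rangle . \tag{7}
$$

The remaining constraint is $\lambda\,q\cdot\ell+m\,q\cdot e=0$. Its left side is the eigenvalue of $P^t$ on the exponential in eq. (7), where

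$$
P=\partial_s\partial_\zeta+im\,\partial_r,\qquad P^t=\partial_s\partial_\zeta-im\,\partial_r . \tag{8}
$$

The transform of $\nu-\nu'$ vanishes on the complex zeros of this polynomial. The gradient of the polynomial never vanishes, because $m>0$. The quotient is therefore entire, and the division theorem gives

$$
Pw=\nu-\nu',\qquad w\ \text{compactly supported}. \tag{9}
$$

This is a Schrödinger equation in which $r$ plays the role of time. We have to show that $w=0$. The first step is to confine $w$ between the two graphs.

**Lemma.** *Let $B,B'$ be smooth, with $B_s,B_s'<0$. Let $\nu=(f\partial_\zeta+h)\,\delta(\zeta-B)$ with $f(x),h(x)\in C_0^\infty$, and let $\nu'$ have the same form. There is a function $W\in C_0^\infty$ such that, on $\zeta=B$,*

$$
-B_sW=f,\qquad W_s-imB_rW=h,\qquad PW=0\ \text{to infinite order}, \tag{10}
$$

*and likewise a function $W'$. Any solution of eq. (9) has the form*

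$$
w=W\,\Theta(\zeta-B)-W'\,\Theta(\zeta-B')+F,\qquad F\in C_0^\infty, \tag{11}
$$

*where $\Theta$ is the step function. It vanishes above both graphs and below both graphs. In particular, $B\equiv B'$ implies $\nu=\nu'$. The same statements hold if $x$ ranges over a single $(s,r)$ plane.*

*Proof.* The first two conditions in eq. (10) fix $W$ and $W_\zeta$ on the graph, since $B_s\ne0$. With $\zeta-B$ as a coordinate, the second normal derivative enters $P$ with coefficient $-B_s$. The third condition therefore fixes all higher normal derivatives recursively. Borel's theorem supplies a function $W$ with this Taylor series.

Direct differentiation gives

$$
P[W\Theta(\zeta-B)]=\Theta\,PW+(W_s-imB_rW)\big|_{B}\,\delta(\zeta-B)-B_sW\big|_{B}\,\partial_\zeta\delta(\zeta-B).
$$

The right side is $\nu$ plus a smooth function. Thus the distribution $F$ defined by eq. (11) has compact support, and $PF$ is smooth. If $E$ is a fundamental solution of $P$, then $F=E*PF$ is smooth too.

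Now write $x=(s,z)$, where $z$ stands for the remaining coordinates, and let $(s_0,z_0,\zeta_0)$ lie above both graphs. Because $B$ and $B'$ decrease with $s$, for small $\epsilon$ the whole region

$$
s>s_0-\epsilon,\qquad \zeta>\zeta_0-\epsilon,\qquad |z-z_0|<\epsilon
$$

lies above both graphs. There $Pw=0$. The function

$$
\psi=(s-s_0+\epsilon)(\zeta-\zeta_0+\epsilon)(\epsilon^2-|z-z_0|^2)
$$

is positive in this region and zero on its boundary. If the compact set ${\rm supp}\,w$ met the region, $\psi$ would attain a positive maximum on the intersection. At that point $\psi_s\psi_\zeta\neq0$, which contradicts Holmgren's theorem. Reversing $s$ and $\zeta$ treats the points below both graphs.

Finally, if $B\equiv B'$, the bounded function (11) vanishes almost everywhere, so $\nu=\nu'$. ∎

## 5. Longitudinally Expanding Systems

We prove Result 1(a). Take $\ell=\ell_\pm$ and any transverse $e$. Then $\kappa=0$, so that

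$$
\nu=\partial_\zeta\nu_0,\qquad \nu_0=A\,e^{-imD}\,\delta(\zeta-B).
$$

The transforms of $\nu$ and $\nu_0$ differ by the factor $i\lambda$, and the points with $\lambda\ne0$ are dense in the constraint set. Hence eq. (9) can also be solved with $\nu_0-\nu_0'$ on the right side. Call this solution $w$.

Apply the Lemma with $f=f'=0$. Now $W$ and $W'$ vanish on their graphs, so $w$ is Lipschitz continuous by eq. (11). Every point of either graph is a limit of points above both graphs or below both graphs. Therefore $w=0$ on both graphs.

Pair the equation $Pw=\nu_0-\nu_0'$ with $r\,w^*$. This is legitimate because the mollifications of $w$ converge uniformly and in $H^1$. The right side is a measure carried by the graphs and contributes zero. We obtain

$$
-\int r\,w_s\,w_\zeta^*+im\int r\,w_r\,w^*=0 . \tag{12}
$$

The first integral is real, by Plancherel's formula in $(s,\zeta)$. The imaginary part of eq. (12) is

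$$
0=\frac m2\int r\,\partial_r|w|^2=-\frac m2\int|w|^2 . \tag{13}
$$

Thus $w=0$ and $\nu_0=\nu_0'$.

The zeroth and first moments in $\zeta$ now give $A=A'$ everywhere, and $B=B'$ and $e^{-imD}=e^{-imD'}$ on $\Omega=\Omega'$. The number $e\cdot(\beta-\beta')$ is therefore a multiple of $2\pi/m$. It is continuous and odd on the circle of transverse directions $e$, so it vanishes.

The choices $\ell=\ell_+$ and $\ell=\ell_-$ together fix all components of $\alpha N$ and $\beta$. This proves Result 1(a).

## 6. Arbitrary Freeze-Out Direction

For $\kappa\ne0$ the function $w$ jumps across the graphs, and eq. (12) is not available. In this section $(\ell,e)$ is close to $(\ell_+,e_x)$. By compactness, $\sigma$ and $\sigma'$ remain negative definite on ${\rm span}(\ell,e)$ over the respective convex hulls.

*An identity on the graph.* For the distribution (7), eq. (10) reads

$$
W=-\frac{A}{B_s}\,e^{-imD},\qquad W_s=im(B_r-\kappa B_s)\,W\qquad(\zeta=B). \tag{14}
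$$

Hence $\partial_s|W|^2=0$ on the entire graph. Over $\Omega$, write $W=Re^{i\theta}$ near the graph. The real part of $e^{-i\theta}PW=0$ gives $R_{s\zeta}=R(\theta_s\theta_\zeta+m\theta_r)$ on the graph. Eq. (14) and its tangential derivatives give $R_s=0$ and

$$
\theta_s=m(B_r-\kappa B_s),\qquad \theta_s+B_s\theta_\zeta=-mD_s,\qquad \theta_r+B_r\theta_\zeta=-mD_r .
$$

It follows that

$$
\theta_s\theta_\zeta+m\theta_r=-m^2\left[D_r-\kappa(D_s+B_r)+\kappa^2B_s\right]=-m^2\,\sigma(e-\kappa\ell).
$$

On the graph over $\Omega$ we thus have

$$
\partial_\zeta\partial_s|W|^2=-2m^2\,\sigma(e-\kappa\ell)\,|W|^2>0 . \tag{15}
$$

*Graphs that touch must agree.* Suppose that $B(x)=B'(x)$ at a point $x\in\Omega'$, and that $B(x_k)<B'(x_k)$ along a sequence $x_k\to x$. Put $V=W+F$.

By the Lemma, $F$ vanishes below both graphs and $W-W'+F$ vanishes above both. So $V$ has the Taylor series of $W$ at $(x_k,B(x_k))$, and that of $W'$ at $(x_k,B'(x_k))$. In particular, $\partial_s|V|^2$ vanishes at both points.

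By Rolle's theorem, $\partial_\zeta\partial_s|V|^2$ vanishes at a point between them, and in the limit it vanishes at $(x,B'(x))$. But its values at $(x_k,B'(x_k))$ have a positive limit, by eq. (15) for the second source. This is a contradiction. The case $B(x_k)>B'(x_k)$ is the same, with $V=W'-F$.

The set where $B=B'$ is therefore open and closed in the connected set $\Omega'$. If it is not empty, $\nu'$ is carried by the graph of $B$. This fact does not involve $e$, so the Lemma gives $\nu=\nu'$ for every unit spacelike $e$ orthogonal to $\ell$.

Comparing coefficients, we find $A=A'$, and on $\Omega=\Omega'$ also $\kappa=\kappa'$ and $e^{-imD}=e^{-imD'}$. Continuity in $e$ gives $D=D'$ as before. Thus $\beta-\beta'$ and $\alpha N-\alpha'N'$ are parallel to $\ell$.

Consequently, the sources coincide if $B-B'$ has a zero in $\Omega'$ for two non-parallel choices of $\ell$. This proves Result 1(c). For Result 1(b) we must produce such zeros.

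*Small slices at the edge.* Let $x_*$ be a point of ${\rm supp}\,\alpha\cup{\rm supp}\,\alpha'$ at maximal Euclidean distance from a remote point of the $r_y$ axis. Both supports lie in a ball with $x_*$ on its boundary. The tangent hyperplane at $x_*$ is nearly parallel to $r_y=0$. It therefore contains pairs $(\ell,e)$ close to $(\ell_+,e_x)$, with a one-parameter choice of the direction of $\ell$.

Fix such a pair, and put $s=r=0$ at $x_*$. As $x\to x_*$, the intersections of the plane $\Pi=x+{\rm span}(\ell,e)$ with the supports shrink to $x_*$.

The constraint involves $q$ only through $q\cdot\ell$ and $q\cdot e$. Fourier inversion in the other two components shows that the restrictions $\nu_\Pi$ and $\nu'_\Pi$ have equal pairings with

$$
\exp[\,i\xi s-i\lambda(\zeta+\xi r/m)\,]\qquad\text{for all }\xi,\lambda . \tag{16}
$$

We claim that $x_*$ lies in both supports and that $B(x_*)=B'(x_*)$. For real $|\xi|\le1$, the two pairings are Fourier transforms in $\lambda$ of distributions on a line. These are concentrated near $B(x_*)$ and $B'(x_*)$ respectively, or are zero.

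If the claim failed, these equal distributions would have disjoint supports for $\Pi$ near $x_*$, and both would vanish. Analyticity extends the vanishing to all $\xi$. Division and the Lemma, applied to one graph at a time, would give $\nu_\Pi=\nu'_\Pi=0$. Then $\alpha=\alpha'=0$ near $x_*$, which is impossible.

*A test function.* The point $x_*$ is thus on the boundary of both supports, so $B$, $D$ and $\kappa'$ are analytic near it. The Cauchy-Kovalevskaya theorem gives a solution of $P^t\phi=0$ near $(x_*,B(x_*))$ with

$$
\phi=(1+\gamma r)\,e^{imD},\qquad \phi_\zeta=im\kappa'\phi\qquad(\zeta=B), \tag{17}
$$

where $\gamma$ is a real constant.

By division on $\Pi$, we have $\nu_\Pi-\nu_\Pi'=Pw_\Pi$, with $w_\Pi$ supported in a convex hull that shrinks to $(x_*,B(x_*))$. Hence $\langle\nu_\Pi,\phi\rangle=\langle\nu'_\Pi,\phi\rangle$ for $\Pi$ near $x_*$. The first pairing is purely imaginary:

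$$
\langle\nu_\Pi,\phi\rangle=im\int_\Pi A\,(1+\gamma r)(\kappa-\kappa') .
$$

The combination $\phi_\zeta-im\kappa'\phi$ vanishes at $\zeta=B$. Its value at $\zeta=B'$ is therefore $(B'-B)M$, where $M(x)$ is continuous and equals $\phi_{\zeta\zeta}-im\kappa'\phi_\zeta$ at $x_*$. The real part of the second pairing gives

$$
\int_\Pi A'\,(B'-B)\,{\rm Re}\big(e^{-imD'}M\big)=0 . \tag{18}
$$

To evaluate $M(x_*)$, let $d_s$ and $d_r$ denote derivatives along the graph. The equation $\phi_{s\zeta}=im\phi_r$ gives

$$
B_s\phi_{\zeta\zeta}=d_s\phi_\zeta-im\,(d_r\phi-B_r\phi_\zeta).
$$

Inserting eq. (17), we find at $x_*$

$$
B_s\,e^{-imD}M=m^2\,\sigma(e-\kappa'\ell)+im\,(\kappa'_s-\gamma). \tag{19}
$$

The real part is non-zero, and the imaginary part can be adjusted freely. We can therefore choose $\gamma$ so that ${\rm Re}(e^{-imD'}M)\ne0$ near $x_*$.

Take $\Pi$ through a point of $\Omega'$ close to $x_*$. If $B'-B$ had no zero in the connected set $\Omega'$, the integrand of eq. (18) would have one sign and would not vanish identically. So a zero exists for each of our choices of $\ell$. This proves Result 1(b).

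## 7. Phases from Three-Particle Correlations

We prove Result 2. The reduction to eq. (20) follows the lines of ref. [5]. The new step is that the phase of a finite thermal source must be linear in the momentum.

All amplitudes are real-analytic, so the equalities of $c_2$ and $c_3$ hold for all momenta. The products $\Delta=\rho_{12}\rho_{23}\rho_{31}$ and $\Delta'$ have equal moduli and equal real parts. Thus

$$
({\rm Im}\,\Delta'-{\rm Im}\,\Delta)({\rm Im}\,\Delta'+{\rm Im}\,\Delta)=0,
$$

and by analyticity one factor vanishes identically. The inverted source $S(-x,K)$ is again thermal and has amplitude $\rho^*$. It therefore suffices to treat $\Delta'=\Delta$.

Fix $p_0$. Since $\rho(p_0,p_0)>0$, the relation $e^{i\chi(p)}=\rho'(p,p_0)/\rho(p,p_0)$ defines a real analytic phase near $p_0$. Setting $p_3=p_0$ in $\Delta'=\Delta$ gives, in that neighbourhood,

$$
\rho'(p_1,p_2)=e^{i\chi(p_1)-i\chi(p_2)}\,\rho(p_1,p_2). \tag{20}
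$$

Take any geodesic of the mass shell through the neighbourhood. In a suitable frame it is $p(y)=m(\cosh y,0,0,\sinh y)$. For a pair on this geodesic, with $Y=(y_1+y_2)/2$,

$$
K=p(Y),\qquad q=2\sinh\frac{y_1-y_2}{2}\;\dot p(Y).
$$

Thus $\rho$ is entire in $(y_1,y_2)$. For conjugate rapidities $y=Y+i\varphi$ and $y^*$, it is positive:

$$
\rho(y,y^*)=\int d^4x\,S(x,p(Y))\,\exp[-2\sin\varphi\;\dot p(Y)\cdot x]>0 . \tag{21}
$$

Eq. (20), at fixed real $y_2$, continues $Z(y)=e^{i\chi(p(y))}$ meromorphically. Since $|Z|=1$ on a real interval, $1/Z(y^*)=Z(y)^*$. Hence

$$
|Z(y)|^2=\rho'(y,y^*)/\rho(y,y^*).
$$

By eq. (21), $Z$ has neither zeros nor poles, so $U=\ln|Z|$ is harmonic in the whole plane. The core spectra $\rho(p,p)$ and $\rho'(p,p)$ agree, so $U$ vanishes at $\varphi=0$ and $\varphi=\pi$. The supports are bounded, so eq. (21) also gives $|U|\le{\rm const}\cdot e^{|Y|}$.

On $0<\varphi<\pi$, the coefficient of $\sin k\varphi$ in $U$ is a combination of $e^{\pm kY}$. The bound leaves only $k=1$. The Cauchy-Riemann equations then give

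$$
\frac{d^3\chi}{dy^3}=\frac{d\chi}{dy}\qquad\text{along every geodesic}. \tag{22}
$$

Let $g$ be the metric of curvature $-1$ on the shell, and put $\mathcal T=\nabla\nabla\chi-\chi g$. By the Ricci identity, $\nabla\mathcal T$ is totally symmetric. Eq. (22) says that $\nabla\mathcal T(v,v,v)=0$ for all $v$, so $\nabla\mathcal T=0$.

A parallel symmetric tensor on a connected open subset of hyperbolic space is a constant multiple of $g$. After adding a constant to $\chi$, we therefore have $\nabla\nabla\chi=\chi g$. A solution of this equation is fixed by its value and gradient at one point, so the four-parameter family $\chi=p\cdot x_0$ exhausts the solutions. Eq. (20) and analyticity now give Result 2.

## 8. Geometrical and Thermal Scales in Heavy Ion Reactions

The model of refs. [1,2] has the form (4). With $t=\tau\cosh\eta$ and $r_z=\tau\sinh\eta$, its freeze-out direction is $N=(\cosh\eta,0,0,\sinh\eta)$, and

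$$
\ell_\pm\cdot\beta=\frac{t\mp r_z}{\tau\,T_0}
\Big(1+\frac{a^2r_t^2}{2\tau_0^2}\Big)
\Big(1+\frac{b^2r_t^2}{2\tau_0^2}\Big)
\Big(1+\frac{d^2(\tau-\tau_0)^2}{2\tau_0^2}\Big).
$$

Here $a$, $b$ and $d$ control the transverse temperature gradient, the transverse flow and the cooling. Along $\ell_\pm$, both $t\mp r_z$ and $r_t$ are constant, while $\tau$ increases. The condition $\sigma(\ell_\pm)<0$ thus says that $\tau T$ grows with $\tau$, that is,

$$
d^2(\tau^2-\tau_0^2)<2\tau_0^2 . \tag{23}
$$

Cut the Gaussian tails off smoothly, so that the support is

$$
0<\tau_1\le\tau\le\tau_2,\qquad \eta_1\le\eta\le\eta_2,\qquad r_t\le R_{\max},
$$

with $\tau_2$ obeying eq. (23). The model is then in class L for all $a$ and $b$. For $d=0$ the cut-offs can be arbitrarily far out.

For supports of this shape, the two-fold choice in Result 3 disappears. Take $K=p(Y)$ along the beam and $q$ parallel to $\dot p(Y)$. Then $\rho$ is the Fourier transform of a positive distribution of the variable $\tau\sinh(\eta-Y)$. As functions of $Y$, the upper end of its support has a single kink at $Y=\eta_2$, and the lower end has a single kink at $Y=\eta_1$.

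A translation adds a smooth function to both ends, while complex conjugation reflects and exchanges them. The second alternative of Result 2 would thus require $\eta_2'=\eta_1<\eta_2=\eta_1'$, which is impossible.

*Hence the cumulants determine the source uniquely, up to translations, among all sources of class L whose support projects onto a rectangle in $(\tau,\eta)$.*

The geometrical sizes $R_G$, $\Delta\eta$ and $\Delta\tau$ are read from $\alpha$. The thermal scales $R_T$, $\Delta\eta_T$ and $\Delta\tau_T$ are read from $\beta$. Their separation does not depend on the profiles or on the saddle-point approximation of ref. [1]. It remains valid when the thermal scales dominate every radius parameter.

Class G covers other freeze-out directions, such as $N=u$. For a Hubble flow $u=x/\bar\tau$, with $\bar\tau=\sqrt{x^2}$ and $T=T(\bar\tau)$,

$$
\sigma(v)=\frac{v^2}{\bar\tau T}+\frac{(v\cdot x)^2}{\bar\tau}\,\frac{d}{d\bar\tau}\frac{1}{\bar\tau T}.
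$$

This is negative definite on ${\rm span}(\ell_+,e_x)$ whenever $d(\bar\tau T)/d\bar\tau>0$.

## 9. Remaining Ambiguities

Consider a source with $N=(1,0,0,0)$, with $\alpha$ a function of $t^2+{\bf r}^2$ supported in the unit ball, and with

$$
K\cdot\beta=K^0/T_0-\epsilon\sum_\mu K^\mu x^\mu ,\qquad \epsilon\ \text{small}.
$$

For $\epsilon>0$ this droplet is in class L. By Euclidean rotation invariance, the integral in eq. (1) equals $K^0e^{-K^0/T_0}$ times a function of

$$
\sum_\mu(iq_\mu+\epsilon K^\mu)^2=-\sum_\mu q_\mu^2+\epsilon^2\sum_\mu(K^\mu)^2+2i\epsilon\,q\cdot K .
$$

The last term vanishes on shell. So $\rho$ is real and even in $\epsilon$.

*Expansion cannot be dropped.* In a source made of several separated droplets, any one droplet can be changed from expanding to contracting without changing $\rho$.

*The IMD and the two-particle BECF do not suffice.* Place copies of the expanding droplet along the $r_x$ axis, with positions and weights given by the convolution

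$$
(\delta_0+2\delta_{d_1})*\dots*(\delta_0+2\delta_{d_k}),\qquad d_j=\pm3^j .
$$

The copies are disjoint and share the same $\ell_\pm\cdot\beta$, so the source is in class L. The amplitude acquires the factor $\prod_j(1+2e^{-iq_xd_j})$, whose modulus does not depend on the signs. The third central moment of $r_x$ is proportional to $\sum_j d_j^3$, which differs for each choice of signs. Thus $2^k$ sources of class L, no two of them translates, share the same IMD and two-particle BECF.

*The number two in Result 3 is optimal for class L.* For $k=1$ the two amplitudes are complex conjugates, so $c_3$ agrees as well.

*For general $N$, negativity of $\sigma$ on null vectors is not enough.* Let $\psi=t+\epsilon\,\omega(x)$, with $\omega\in C_0^\infty$ and $\epsilon$ small. Take $\beta=(1/T(\psi),{\bf 0})$ with $dT/d\psi>0$. Take $\alpha N_\mu=\alpha_0\,\partial_\mu\psi$, where $\alpha_0\ge0$ is a cut-off equal to one on ${\rm supp}\,\omega$. Then $\sigma(\ell)<0$ for every null $\ell$, but

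$$
S_\epsilon-S_0=K\cdot\partial\int_t^{\psi}e^{-K^0/T(t')}\,dt' .
$$

The transform of this difference is proportional to $q\cdot K=0$, so the whole family has the same $\rho$.

Results 1–3 concern uniqueness for exact data. Their proofs use analytic continuation and give no error bound for data of finite precision, and the three-particle phase is known to be hard to measure [11]. They do not cover the off-shell choice of $K$, infinite tails, or Bose and viscous corrections to the local distribution.

## References

1. T. Csörgő and B. Lörstad, *Bose-Einstein Correlations for Jets and Heavy Ion Reactions*, hep-ph/9511404.
2. T. Csörgő and B. Lörstad, Phys. Rev. C54 (1996) 1390, hep-ph/9509213; T. Csörgő, Phys. Lett. B347 (1995) 354.
3. M. Csanád, T. Csörgő and B. Lörstad, Nucl. Phys. A742 (2004) 80; F. Retière and M. A. Lisa, Phys. Rev. C70 (2004) 044907.
4. U. A. Wiedemann and U. Heinz, Phys. Rep. 319 (1999) 145, nucl-th/9901094.
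5. A. Bialas and K. Zalewski, Phys. Rev. D72 (2005) 036009, hep-ph/0501017; K. Zalewski, hep-ph/0509156 and hep-ph/0610128.
6. D. A. Brown and P. Danielewicz, Phys. Lett. B398 (1997) 252.
7. A.-S. Xiong et al., arXiv:2612.03280.
8. J. Boman, J. Anal. Math. 61 (1993) 395.
9. J. Sylvester and G. Uhlmann, Ann. of Math. 125 (1987) 153.
10. L. Susskind, Phys. Rev. 165 (1968) 1535.
11. U. Heinz and Q. H. Zhang, Phys. Rev. C56 (1997) 426, nucl-th/9701023.
12. T. Csörgő, B. Lörstad and J. Zimányi, Z. Phys. C71 (1996) 491.
13. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed. (Springer, 1990).
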